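\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[From coclosed to purely coclosed $\Gtwo$-structures]
{From coclosed to purely coclosed $\Gtwo$-structures on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a $7$-dimensional nilpotent Lie algebra with a
coclosed $\Gtwo$-structure has a purely coclosed one, unless it is
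$\fh_3\oplus\RR^4$. This was established by Bazzoni, Garv\'{\i}n and Mu\~noz for
algebras that are decomposable or of step at most $4$, and by Bazzoni and
Petracci for the others, by a computer-assisted inspection of Gong's list. Our
proof treats all steps at once and uses neither the list nor a computer. It keeps
the $3$-form fixed and moves the Lie bracket along a line.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $\Gtwo$-structure on a $7$-manifold is given by a positive $3$-form $\varphi$.
Such a form determines a metric and an orientation, and therefore a $4$-form
$\psi=*_\varphi\varphi$. The failure of $\varphi$ to be parallel is measured by
four torsion forms $\tau_0,\dots,\tau_3$, defined by
\begin{equation}\label{eq:torsion}
d\varphi=\tau_0\,\psi+3\tau_1\wedge\varphi+*_\varphi\tau_3\,,\qquad
d\psi=4\tau_1\wedge\psi+\tau_2\wedge\varphi\,;
\end{equation}
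see \cite{FG} and \cite[Proposition 1]{Bryant}. The structure is \emph{coclosed}
when $d\psi=0$, and \emph{purely coclosed} when
\[
d\psi=0\quad\text{and}\quad\varphi\wedge d\varphi=0\,.
\]
The latter conditions say that all torsion forms other than $\tau_3$ vanish.

On a nilmanifold $\Gamma\backslash G$, the existence of a left-invariant structure
of either kind depends only on the nilpotent Lie algebra $\fg$ of $G$. Most work
on this question starts from Gong's classification \cite{Gong} of these algebras
in dimension $7$. Coclosed structures were studied in this way by Bagaglini
\cite{Bagaglini} and by Bagaglini, Fern\'andez and Fino \cite{BFF}. For $2$-step
algebras, del Barco, Moroianu and Raffero \cite{BMR} settled the purely coclosed
case by structural arguments. They found that $\fh_3\oplus\RR^4$, where $\fh_3$ is
the $3$-dimensional Heisenberg algebra, carries coclosed structures but no purely
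coclosed one. Bazzoni, Garv\'{\i}n and Mu\~noz \cite{BGM} proved that this is the
only such algebra among those that are decomposable or of step at most $4$, and
Bazzoni and Petracci \cite{BP} extended the result to steps $5$ and $6$. For each
algebra in the list, these two papers supply either an explicit purely coclosed
structure or an obstruction to coclosed ones, verified in SageMath. Both remark
that passing directly from a coclosed structure to a purely coclosed one appears
difficult.

The purpose of this paper is to give such a direct argument. We prove the
following statement, which contains the main theorem of \cite{BGM} and its
extension in \cite{BP}.

\begin{theorem*}
Let $\fg$ be a $7$-dimensional real nilpotent Lie algebra, not isomorphic to
$\fh_3\oplus\RR^4$. If $\fg$ admits a coclosed $\Gtwo$-structure, then it admits
a purely coclosed one. The algebra $\fh_3\oplus\RR^4$ admits a coclosed
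$\Gtwo$-structure, but no purely coclosed one.
\end{theorem*}

The idea is that the two equations, although nonlinear in $\varphi$, are linear in
the Lie bracket. We construct a line of Lie algebras $\fg_t$, all but at most one
isomorphic to $\fg$, on which a single form $\varphi$ is coclosed and
$\varphi\wedge d_t\varphi$ is a non-constant affine function of $t$. This function
has a zero $t_0$. It may happen that $\fg_{t_0}$ is the exceptional member of the
line, but as long as it is not abelian, the implicit function theorem moves the
solution to nearby values of $t$. This proves the theorem when
$\dim[\fg,\fg]\geq2$ (Theorem \ref{thm:general}). The four remaining algebras are
covered by one formula (Proposition \ref{prop:heis}). The argument does not list
the algebras that admit coclosed structures; for those lists we refer to
\cite{BFF,BGM,BP}.

Several ingredients come from earlier work. Passing to the quotient by a central
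vector is standard in this subject \cite{CF,BFF,BGM}, and moving along our line
is closely related to varying the $1$-form $\eta$ in the ansatz of
\cite[Theorem 4.1]{BGM}. The perturbation in Lemma \ref{lem:persist} is in the
direction of Hitchin's flow \cite{Hitchin}. Proposition \ref{prop:heis} is due to
\cite{BMR}, and we reprove it for completeness. The only results that we use
without proof are the classical facts (A)--(D) below.

\section{Generalities on $\Gtwo$-structures}\label{sec:general}

Let $V$ be a real vector space of dimension $7$. A form $\varphi\in\Lambda^3V^*$
is \emph{positive} if, in some coframe,
\begin{equation}\label{eq:phi}
\varphi=e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}\,.
\end{equation}
This coframe is oriented and orthonormal for the metric of $\varphi$. We write
$\vol_\varphi=e^{1234567}$, and $X^\flat$ for the metric dual of $X\in V$. The
associated $4$-form is
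\begin{equation}\label{eq:psi}
\psi=\Theta(\varphi)\coloneqq *_\varphi\varphi
=e^{1234}+e^{1256}+e^{3456}+e^{1367}+e^{1457}+e^{2357}-e^{2467}\,.
\end{equation}
Under the stabilizer $\Gtwo$ of $\varphi$, the space $\Lambda^3V^*$ splits into
irreducible summands $\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, with
projections $\pi_1,\pi_7,\pi_{27}$. We need two facts from linear algebra.

\begin{enumerate}
\item[(A)] $\Gtwo$ acts transitively on orthonormal pairs of vectors
\cite[Section 2.3]{Bryant}.
\item[(B)] The positive $3$-forms are an open subset of $\Lambda^3V^*$, on which
$\Theta$ is smooth with derivative
\[
D\Theta_\varphi(\chi)=*_\varphi\bigl(\tfrac43\pi_1\chi+\pi_7\chi-\pi_{27}\chi\bigr)
\]
\cite[Proposition 10.3.5]{Joyce}. In particular, $\Theta$ is a local
diffeomorphism.
\end{enumerate}

\begin{lemma}\label{lem:linear}
Let $\varphi$ be positive, $\psi=\Theta(\varphi)$, $X\in V$ and
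$\Omega\in\Lambda^2V^*$.
\begin{enumerate}
\item If $\imath_X\Omega=0$, then the operator $\delta=\Omega\wedge\imath_X$
satisfies
\begin{equation}\label{eq:delta}
\delta\psi=\imath_X(\Omega\wedge\psi)\,,\qquad
\varphi\wedge\delta\varphi=2X^\flat\wedge\Omega\wedge\psi\,.
\end{equation}
\item If $\Omega$ is decomposable and non-zero, then $\Omega\wedge\psi\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in \eqref{eq:delta} is the Leibniz rule. The second follows from
$\varphi\wedge\imath_X\varphi=2X^\flat\wedge\psi$. By (A) it suffices to check this
identity for $X=e_7$, where both sides equal
$2(e^{1234}+e^{1256}+e^{3456})\wedge e^7$. For (2), we may assume by (A) that
$\Omega=e^{12}$, and then $\Omega\wedge\psi=e^{123456}$.
\end{proof}

\section{Left-invariant $\Gtwo$-structures on nilpotent Lie groups}\label{sec:lie}

We identify left-invariant forms on a Lie group with elements of $\Lambda\fg^*$.
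The differential is then the antiderivation determined by
$d\alpha(u,v)=-\alpha([u,v])$ for $\alpha\in\fg^*$. Nilpotent Lie algebras are
unimodular, which means that
\begin{equation}\label{eq:unimod}
d\bigl(\Lambda^{n-1}\fg^*\bigr)=0\qquad\text{if $\fg$ is nilpotent of dimension $n$.}
\end{equation}
We shall use two more facts.

\begin{enumerate}
\item[(C)] If $\varphi$ is purely coclosed, then $d\varphi=*_\varphi\tau_3$ with
$\tau_3\in\Lambda^3_{27}$. This is \eqref{eq:torsion} with
$\tau_0=\tau_1=\tau_2=0$; see \cite[Proposition 1]{Bryant}.
\item[(D)] If $d\varphi=0$ and $d\psi=0$, then the metric of $\varphi$ is
Ricci-flat \cite{FG,Bonan}. A non-abelian nilpotent Lie group has no Ricci-flat
left-invariant Riemannian metric \cite[Theorem 2.4]{Milnor}.
\end{enumerate}

\subsection{Persistence of purely coclosed structures}

\begin{lemma}\label{lem:persist}
Let $\fg_t$, $t\in\RR$, be a smooth family of nilpotent Lie algebra structures on
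$V$, with differentials $d_t$. Let $\varphi$ be a positive $3$-form which is
coclosed on every $\fg_t$ and purely coclosed on $\fg_{t_0}$. If $\fg_{t_0}$ is
not abelian, then $\fg_t$ admits a purely coclosed $\Gtwo$-structure for every
$t$ close to $t_0$.
\end{lemma}

\begin{proof}
By (B), for $(s,t)$ near $(0,t_0)$ there are positive forms $\varphi_{s,t}$,
depending smoothly on $(s,t)$, with $\varphi_{0,t}=\varphi$ and
\[
\Theta(\varphi_{s,t})=\psi+s\,d_t\varphi\,.
\]
The right-hand side is $d_t$-closed, so $\varphi_{s,t}$ is coclosed on $\fg_t$.
Define a real function $F$ by
\[
\varphi_{s,t}\wedge d_t\varphi_{s,t}=F(s,t)\,\vol_\varphi\,.
\]
Then $F(0,t_0)=0$, and by the implicit function theorem it is enough to show that
$\partial_sF(0,t_0)\neq0$.

Write $d=d_{t_0}$ and $\dot\varphi=\partial_s\varphi_{s,t_0}|_{s=0}$. By (C) we
have $D\Theta_\varphi(\dot\varphi)=d\varphi=*_\varphi\tau_3$ with
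$\tau_3\in\Lambda^3_{27}$, so (B) gives $\dot\varphi=-\tau_3$. By
\eqref{eq:unimod} the $6$-form $\varphi\wedge\dot\varphi$ is closed, that is,
$\varphi\wedge d\dot\varphi=\dot\varphi\wedge d\varphi$. Therefore
\[
\partial_sF(0,t_0)\,\vol_\varphi
=\dot\varphi\wedge d\varphi+\varphi\wedge d\dot\varphi
=2\,\dot\varphi\wedge d\varphi
=-2\,|\tau_3|^2\,\vol_\varphi\,.
\]
Since $\fg_{t_0}$ is not abelian, $\tau_3\neq0$ by (D).
\end{proof}

\subsection{Central quotients}

Let $\fg$ be a non-abelian nilpotent Lie algebra of dimension $7$. The last
non-zero term of its lower central series contains a central vector $X\neq0$ with
$X\in[\fg,\fg]$. Fix such an $X$ and put $\fh=\fg/\la X\ra$, a nilpotent Lie
algebra of dimension $6$. We identify $\Lambda\fh^*$ with the subcomplex
$\ker\imath_X$ of $\Lambda\fg^*$. As $X$ is central,
$d\fg^*\subset\Lambda^2\fh^*$.

\begin{lemma}\label{lem:theta}
If $\fg$ admits a coclosed $\Gtwo$-structure, then it admits one whose $4$-form
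$\psi$ satisfies
\begin{equation}\label{eq:theta}
0\neq d\theta\wedge\psi\in\Lambda^6\fh^*
\end{equation}
for some $\theta\in\fg^*$.
\end{lemma}

\begin{proof}
Let $\psi$ be the $4$-form of any coclosed structure, and let $\nu$ span
$\Lambda^6\fh^*$. If $\nu$ lies in the subspace
$L=\{d\beta\wedge\psi\mid\beta\in\fg^*\}$ of $\Lambda^6\fg^*$, we are done.
Otherwise, since the wedge product pairs $\fg^*$ perfectly with $\Lambda^6\fg^*$,
there is $\theta\in\fg^*$ with $\theta\wedge L=0$ and $\theta\wedge\nu\neq0$. The
second condition says that $\theta(X)\neq0$. The first, together with
\eqref{eq:unimod} and $d\psi=0$, gives
\[
0=d(\theta\wedge\beta\wedge\psi)=d\theta\wedge\beta\wedge\psi
\qquad\text{for all }\beta\in\fg^*.
\]
Hence $d\theta\wedge\psi=0$.

Next, $d\theta\notin d\fh^*$. Indeed, if $d\theta=d\beta$ with $\beta\in\fh^*$,
then $\theta-\beta$ is a closed $1$-form that does not vanish on $X\in[\fg,\fg]$,
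which is impossible. The wedge product pairs $\Lambda^2\fh^*$ perfectly with
$\Lambda^4\fh^*$, so there is $\sigma\in\Lambda^4\fh^*$ such that
\[
d\theta\wedge\sigma\neq0\,,\qquad
d\beta\wedge\sigma=0\quad\text{for all }\beta\in\fh^*.
\]
Applying \eqref{eq:unimod} to $\fh$, we get
$\beta\wedge d\sigma=d\beta\wedge\sigma=0$ for all $\beta\in\fh^*$, so
$d\sigma=0$. By (B), for small $\varepsilon\neq0$ the closed form
$\psi+\varepsilon\sigma$ is the $4$-form of a $\Gtwo$-structure. It satisfies
\eqref{eq:theta}, because
$d\theta\wedge(\psi+\varepsilon\sigma)=\varepsilon\,d\theta\wedge\sigma$.
\end{proof}

\section{Nilpotent Lie algebras with purely coclosed $\Gtwo$-structures}
\label{sec:main}

\subsection{Derived algebra of dimension at least two}

\begin{theorem}\label{thm:general}
Let $\fg$ be a $7$-dimensional nilpotent Lie algebra with $\dim[\fg,\fg]\geq2$.
If $\fg$ admits a coclosed $\Gtwo$-structure, then it admits a purely coclosed
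one.
\end{theorem}

\begin{proof}
Take $X$, a coclosed structure $\varphi$ with $4$-form $\psi$, and $\theta$ as in
Lemma \ref{lem:theta}. For $t\in\RR$ and $u,v\in\fg$, set
\[
A_tu=u+t\,\theta(u)X\,,\qquad [u,v]_t=A_t[u,v]\,.
\]
Since $X$ is central, every iterated bracket for $[\cdot,\cdot]_t$ is the image
under $A_t$ of the same iterated bracket in $\fg$. Thus $[\cdot,\cdot]_t$ defines
a nilpotent Lie algebra $\fg_t$. It is never abelian, because
$\ker A_t\subset\la X\ra$ and $\dim[\fg,\fg]\geq2$. Moreover
$[A_tu,A_tv]_t=A_t[u,v]$ and $\det A_t=1+t\,\theta(X)$. Consequently
$A_t\colon\fg\to\fg_t$ is an isomorphism for all $t$ with at most one exception.

The differential of $\fg_t$ is
\[
d_t=d+t\,d\theta\wedge\imath_X\,,
\]
since both sides are antiderivations and they agree on $1$-forms. Formula
\eqref{eq:delta} with $\Omega=d\theta$ gives
\[
d_t\psi=t\,\imath_X(d\theta\wedge\psi)\,,\qquad
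\varphi\wedge d_t\varphi
=\varphi\wedge d\varphi+2t\,X^\flat\wedge d\theta\wedge\psi\,.
\]
By \eqref{eq:theta}, we have $\imath_X(d\theta\wedge\psi)=0$ and
$X^\flat\wedge d\theta\wedge\psi\neq0$. So $\varphi$ is coclosed on every
$\fg_t$, and it is purely coclosed on $\fg_{t_0}$ for exactly one $t_0$. By Lemma
\ref{lem:persist}, $\fg_t$ admits a purely coclosed $\Gtwo$-structure for every
$t$ in an open interval around $t_0$. All but at most one of these algebras are
isomorphic to $\fg$.
\end{proof}

\begin{example}
Suppose that $de^1=\dots=de^4=0$ and
\[
de^5=a(e^{13}-e^{24})\,,\quad de^6=-b(e^{14}+e^{23})\,,\quad
de^7=c(e^{12}+e^{34})\,.
\]
For $abc\neq0$ this is the quaternionic Heisenberg algebra. Applying
\eqref{eq:delta} with $X=e_5,e_6,e_7$, we see that the form \eqref{eq:phi} is
coclosed and that $\varphi\wedge d\varphi=4(a+b+c)\vol_\varphi$. For $X=e_7$ and
$\theta=e^7$, the line $\fg_t$ replaces $c$ by $(1+t)c$. Starting from
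$(a,b,c)=(1,1,1)$, we reach the purely coclosed structure $(1,1,-2)$ on the same
algebra. Starting from $(1,-1,1)$, we reach $(1,-1,0)$, which lives on a different
algebra. This is the situation in which Lemma \ref{lem:persist} is needed.
\end{example}

\subsection{Derived algebra of dimension at most one}

The next result is contained in \cite{BMR}, apart from the trivial abelian case.

\begin{proposition}\label{prop:heis}
Every $7$-dimensional nilpotent Lie algebra $\fg$ with $\dim[\fg,\fg]\leq1$ admits
a coclosed $\Gtwo$-structure. It admits a purely coclosed one if and only if it is
not isomorphic to $\fh_3\oplus\RR^4$.
\end{proposition}

\begin{proof}
By nilpotency, $[\fg,\fg]$ is contained in a central line $\la X\ra$, so the
bracket amounts to a $2$-form $\Omega$ on $\fg/\la X\ra$. The rank of $\Omega$
determines $\fg$ up to isomorphism. Hence there is a basis, with $e_7=X$, in which
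\[
d=\Omega\wedge\imath_X\,,\qquad \Omega=a\,e^{12}+b\,e^{34}+c\,e^{56}\,,
\]
and $(a,b,c)$ is one of $(0,0,0)$, $(1,0,0)$, $(1,-1,0)$, $(1,1,-2)$. The second
triple gives $\fh_3\oplus\RR^4$.

For the form \eqref{eq:phi}, we read from \eqref{eq:psi} that
$\Omega\wedge\psi=(a+b+c)\,e^{123456}$. By \eqref{eq:delta}, $d\psi=0$ and
$\varphi\wedge d\varphi=2(a+b+c)\vol_\varphi$. So $\varphi$ is coclosed in all
four cases, and purely coclosed in all but the second.

Finally, suppose that $\Omega=e^{12}$ and that some positive form $\varphi$, with
$4$-form $\psi$, is purely coclosed. By \eqref{eq:delta}, the form
$\kappa=\Omega\wedge\psi$ satisfies $\imath_X\kappa=0$ and
$X^\flat\wedge\kappa=0$. Then
\[
|X|^2\kappa=\imath_X(X^\flat\wedge\kappa)+X^\flat\wedge\imath_X\kappa=0\,,
\]
which contradicts Lemma \ref{lem:linear}(2).
\end{proof}

Theorem \ref{thm:general} and Proposition \ref{prop:heis} together prove the
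theorem stated in the introduction.

\begin{remark}
The proof also shows where the exception comes from. When $\dim[\fg,\fg]=1$, the
exceptional member of the line $\fg_t$ is abelian, so $\varphi$ is torsion-free
there and the derivative $-2|\tau_3|^2$ in Lemma \ref{lem:persist} vanishes. If
$\Omega$ has rank $4$ or $6$, its coefficients can still be made to cancel in the
sum $a+b+c$. If it has rank $2$, they cannot.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bagaglini}
L.~Bagaglini, \emph{Invariant cocalibrated $\Gtwo$-structures on nilmanifolds},
arXiv:1509.01971.

\bibitem{BFF}
L.~Bagaglini, M.~Fern\'andez and A.~Fino, \emph{Coclosed $\Gtwo$-structures
inducing nilsolitons}, Forum Math. \textbf{30} (2018), 109--128.

\bibitem{BGM}
G.~Bazzoni, A.~Garv\'{\i}n and V.~Mu\~noz, \emph{Purely coclosed
$\Gtwo$-structures on nilmanifolds}, Math. Nachr. \textbf{296} (2023);
arXiv:2111.08399.

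\bibitem{BP}
G.~Bazzoni and G.~Petracci, \emph{Purely coclosed $\Gtwo$-structures on
nilmanifolds -- II}, arXiv:2510.25511.

\bibitem{Bonan}
E.~Bonan, \emph{Sur des vari\'et\'es riemanniennes \`a groupe d'holonomie $\Gtwo$
ou $\mathrm{Spin}(7)$}, C. R. Acad. Sci. Paris \textbf{262} (1966), 127--129.

\bibitem{Bryant}
R.~L.~Bryant, \emph{Some remarks on $\Gtwo$-structures}, Proceedings of G\"okova
Geometry-Topology Conference 2005, 75--109; arXiv:math/0305124.

\bibitem{CF}
D.~Conti and M.~Fern\'andez, \emph{Nilmanifolds with a calibrated
$\Gtwo$-structure}, Differential Geom. Appl. \textbf{29} (2011), 493--506.

\bibitem{BMR}
V.~del Barco, A.~Moroianu and A.~Raffero, \emph{Purely coclosed
$\Gtwo$-structures on $2$-step nilpotent Lie groups}, Rev. Mat. Complut.
\textbf{35} (2022); arXiv:2006.15925.

\bibitem{FG}
M.~Fern\'andez and A.~Gray, \emph{Riemannian manifolds with structure group
$\Gtwo$}, Ann. Mat. Pura Appl. \textbf{132} (1982), 19--45.

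\bibitem{Gong}
M.-P.~Gong, \emph{Classification of nilpotent Lie algebras of dimension $7$ (over
algebraically closed fields and $\RR$)}, Ph.D. thesis, University of Waterloo,
1998.

\bibitem{Hitchin}
N.~Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. \textbf{288}
(2001), 70--89.

\bibitem{Joyce}
D.~D.~Joyce, \emph{Compact manifolds with special holonomy}, Oxford University
Press, 2000.

\bibitem{Milnor}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math.
\textbf{21} (1976), 293--329.

\end{thebibliography}

\end{document}
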